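# Commensurations of outer automorphism groups of free solvable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a free solvable group of finite rank $n$ and derived length at least $2$. For $n\ge4$, every nontrivial normal subgroup of $\mathrm{Out}(G)$ has abstract commensurator $\mathrm{Out}(G)$. For $n\ge 3$, the group $\mathrm{Aut}(G)$ is its own abstract commensurator.

## 1. Introduction

The *abstract commensurator* $\mathrm{Comm}(\Gamma)$ of a group $\Gamma$ consists of the isomorphisms between its subgroups of finite index, two being identified when they coincide on a smaller such subgroup. We call $\Gamma$ *commensurator-rigid* if conjugation identifies $\Gamma$ with $\mathrm{Comm}(\Gamma)$.

The free solvable groups $S_{n,d}=F_n/F_n^{(d)}$ interpolate between $\mathbb Z^n$ and the free group $F_n$, and the two ends of this range behave very differently. The group $\mathrm{Out}(\mathbb Z^n)=\mathrm{GL}_n(\mathbb Z)$ is commensurated by all of $\mathrm{GL}_n(\mathbb Q)$. On the other hand, Khramtsov [Kh] and Bridson–Vogtmann [BV] showed that $\mathrm{Out}(F_n)$ is *complete* for $n\geq 3$, meaning that it has no centre and no outer automorphisms. Farb–Handel [FH] proved that it is commensurator-rigid for $n\ge4$, and Horbez–Wade [HW] extended this to $n=3$ and to various normal subgroups.

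We determine what happens in between. The closest earlier result is the theorem of Dyer and Formanek [DF] that $\mathrm{Aut}(S_{n,d})$ is complete for $n,d\ge2$, which Tolstykh [To] extended to infinite rank. Those proofs rest on the normal subgroup of inner automorphisms, which is absent from $\mathrm{Out}(S_{n,d})$. To our knowledge, even the automorphism group of $\mathrm{Out}(S_{n,d})$ was not known for any $n\ge3$ and $d\ge2$.

**Theorem A.** *For $n\ge4$ and $d\ge2$, the group $\mathrm{Out}(S_{n,d})$ is complete and commensurator-rigid.*

In fact, every nontrivial normal subgroup remembers the whole group.

**Theorem B.** *Let $n\ge4$ and $d\ge2$. For $i=1,2$, let $\Gamma_i$ have finite index in a nontrivial normal subgroup $N_i$ of $\mathrm{Out}(S_{n,d})$. Then every isomorphism $\Gamma_1\to\Gamma_2$ is conjugation by a unique element of $\mathrm{Out}(S_{n,d})$. In particular, distinct normal subgroups are never isomorphic, and every nontrivial normal subgroup $N$ satisfies*
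$$\mathrm{Aut}(N)\cong\mathrm{Comm}(N)\cong\mathrm{Out}(S_{n,d}).$$

The corresponding theorem of Brendle and Margalit [BM] for mapping class groups requires $N$ to contain an element of small support. Some hypothesis is needed there, as it is for $\mathrm{Out}(F_n)$, because these groups have nonabelian free normal subgroups [DGO].

As in Ivanov's work on mapping class groups [Iv], we show that isomorphisms act on a geometry whose symmetries are known. Let $Q=S_{n,d-1}$ and let $D$ be the skew field of fractions of $\mathbb ZQ$. The last nontrivial derived subgroup $M$ of $S_{n,d}$ spans a $D$-vector space $V$ of dimension $n-1$. The proof has three steps.

- Identify $\mathrm{Out}(S_{n,d})$ with the group of collineations of $\mathbb P(V)$ that preserve $M$ and $\mathbb ZQ$.
- Recognise transvections algebraically, so that every isomorphism $\Gamma_1\to\Gamma_2$ comes from a collineation or a correlation.
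- Recover $\mathbb ZQ$ and $M$ from the transvections in $\Gamma_i$, and exclude correlations by cohomology.

The second step belongs to O'Meara's theory of groups full of transvections [OM]; see also [Pe]. We claim no novelty for its statement, but we give a short proof that covers our semilinear groups in all dimensions $\ge3$. It detects special elements through subgroups that are extremal for an algebraic invariant, as is done with direct products of free groups in [HW, BW]. Our invariant is nilpotency class.

The third step is the one that fails for $\mathrm{GL}_n(\mathbb Z)$. When $d\ge3$ the ring $\mathbb ZQ$ is neither commutative nor Noetherian, and the main difficulty is to locate it inside $D$. We do so with the following result.

**Theorem C.** *Let $Q=S_{n,d-1}$, with $n\ge3$ and $d\ge2$, and let $\alpha$ be an automorphism of $D$. If $y\,\alpha(\mathbb ZQ)\,x\subseteq\mathbb ZQ$ for some $x,y\in D^\times$, then $\alpha(\mathbb ZQ)$ is conjugate to $\mathbb ZQ$ by an element of $D^\times$.*

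### 1.1. The automorphism group

The space $V$ also gives a commensurator version of the Dyer–Formanek theorem.

**Theorem D.** *Let $n\ge3$ and $d\ge2$. Suppose that $\Gamma_1,\Gamma_2\le\mathrm{Aut}(S_{n,d})$ each contain a finite-index subgroup of the kernel of $\mathrm{Aut}(S_{n,d})\to\mathrm{Out}(S_{n,d-1})$. Then every isomorphism $\Gamma_1\to\Gamma_2$ is conjugation by a unique element of $\mathrm{Aut}(S_{n,d})$. In particular, $\mathrm{Aut}(S_{n,d})$ and the kernel of its action on $H_1(S_{n,d})$ both have abstract commensurator $\mathrm{Aut}(S_{n,d})$.*

### 1.2. Small ranks

We have $\mathrm{Out}(S_{2,d})\cong\mathrm{GL}_2(\mathbb Z)$ by [Ba, BFM], so Theorems A and B are false for $n=2$. We do not decide whether they hold for $n=3$, where $\mathbb P(V)$ is only a line. Nor do we treat Theorem D for $n=2$.

### 1.3. Plan of the paper

Theorem C is proved in Section 2. Sections 3, 4 and 5 carry out the three steps above, and Section 6 proves Theorem D.

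## 2. Locating the group ring inside its skew field

Throughout, $n\ge3$, $d\ge2$ and $F=F_n$. We write
$$G=F/F^{(d)},\qquad Q=F/F^{(d-1)},\qquad M=F^{(d-1)}/F^{(d)},\qquad \Lambda=\mathbb ZQ .$$
Let $A=Q^{(d-2)}$. This group is free abelian, so $B=\mathbb ZA$ is a unique factorisation domain with units $\pm A$. Let $K$ be its field of fractions.

### 2.1. Background on group rings

We use four standard facts.

**(F1)** If $R\lhd F$ and $P=F/R$, then $F/[R,R]$ is torsion-free, and Fox derivatives give an exact sequence of left modules [Br, §II.5]
$$0\to R/[R,R]\to(\mathbb ZP)^n\to\mathbb ZP\to\mathbb Z\to0 .$$

**(F2)** Free solvable groups are residually torsion-free nilpotent [Gr], hence residually finite and bi-orderable. So they have unique roots, and their group rings over commutative domains are domains with only trivial units.

**(F3)** If $P$ is torsion-free and virtually solvable, then $\mathbb ZP$ is a left and right Ore domain [KLM]. We write $D(P)$ for its skew field of fractions, so $D=D(Q)$. If $P_1\le P$, clearing denominators shows that representatives of distinct cosets $P_1g$ are left linearly independent over $D(P_1)$. The same holds on the right.

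**(F4)** If $d\ge3$, then $A$ embeds in $\mathbb Z[Q/A]^n$. Hence every $a\in A\smallsetminus\{1\}$ has centraliser $A$ in $Q$, and has infinitely many conjugates. Similarly, $G$ has trivial centre.

Define a central subring $\Lambda_0$ of $\Lambda$ by $\Lambda_0=\Lambda$ if $d=2$ and $\Lambda_0=\mathbb Z$ if $d\ge3$. The letter $\pi$ will denote a prime element of $\Lambda_0$, taken up to units. The ring $\Lambda/\pi\Lambda$ is an *infinite* domain. Divisibility by $\pi$ defines a discrete valuation $v_\pi$ on $D$, and each $x\in D^\times$ has $v_\pi(x)=0$ for all but finitely many $\pi$.

**Lemma 2.1.** *Let $J\neq0$ be a two-sided ideal of $\Lambda$ and let $x\in D^\times$.*

1. *If $xJ\subseteq\Lambda$ and $v_\pi(x)\ge0$ for all $\pi$, then $x\in\Lambda$.*
2. *If $x^kJ\subseteq\Lambda$ for all $k\ge1$, then $x\in\Lambda$.*
3. *If $x$ normalises $\Lambda$, and some $y\ne0$ satisfies $x^ky\in\Lambda$ for all $k\in\mathbb Z$, then $x\in\pm Q$.*

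*Proof.* Part (2) follows from (1), since $kv_\pi(x)$ is bounded below. Part (3) follows by applying (2) to $x^{\pm1}$ with $J=\Lambda y\Lambda$. For $d=2$, part (1) is unique factorisation. So suppose $d\ge3$. It suffices to show that $x\in\mathbb Q\Lambda$.

First, $J_0=J\cap B$ is nonzero, by a case of Zalesskii's intersection theorem whose proof we recall. Take $0\ne y\in J$ whose support meets as few cosets of $A$ as possible, and translate it so that $A$ is one of them. For $a\in A\smallsetminus\{1\}$, the support of $ay-ya$ meets fewer cosets. So $ay=ya$, and (F4) gives $y\in B$.

Let $b$ be a greatest common divisor of $J_0$. Conjugation by $Q$ preserves $J_0$, so it preserves $b$ up to $\pm A$. It therefore preserves the finite set of ratios of elements of the support of $b$. By (F4) this set is $\{1\}$, so we may take $b\in\mathbb Z$.

Since $x\in\Lambda y^{-1}$, we can write $x=\sum qk_q$, with $k_q\in K$ and $q$ in a transversal of $A$. The inclusion $xJ_0\subseteq\Lambda$ gives $k_qJ_0\subseteq B$. Thus $k_qb\in B$ for all $q$, and $xb\in\Lambda$. ∎

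### 2.2. Integral subgroups and leading terms

Call a subgroup $\Delta\le D^\times$ *integral* if $\Delta x\subseteq\Lambda$ for some $x\ne0$. If also $\Delta\le D(P)^\times$ with $P\le Q$, then we can arrange that $\Delta x\subseteq\mathbb ZP$: decompose $x$ along the cosets $Pg$ and use (F3). In particular, by unique factorisation, an integral subgroup of $K^\times$ lies in $\pm A$.

Let $\chi:P\to\mathbb Z$ be an epimorphism with kernel $P_0$, and choose $t\in P$ with $\chi(t)=1$. The skew Laurent polynomial ring $\Sigma=D(P_0)[t^{\pm1}]$ is a principal right ideal domain. Its units are the nonzero monomials, and its skew field of fractions is $D(P)$. Taking the term of highest degree extends to a homomorphism $\mathrm{lt}_\chi:D(P)^\times\to\Sigma^\times$.

**Lemma 2.2.** *If $\Delta\le D(P)^\times$ is integral, then $\mathrm{lt}_\chi(\Delta)$ is integral and is conjugate to $\Delta$.*

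*Proof.* Suppose $\Delta x\subseteq\mathbb ZP$ with $x\neq0$. Then $\mathrm{lt}_\chi(\Delta)\,\mathrm{lt}_\chi(x)\subseteq\mathbb ZP$, which is the first assertion.

The right ideal of $\Sigma$ generated by $\Delta x$ has the form $c\Sigma$, and we may choose $c$ with $\mathrm{lt}_\chi(c)=1$. For $h\in\Delta$ we have $hc\Sigma=c\Sigma$, so $c^{-1}hc$ is a monomial. Therefore $c^{-1}hc=\mathrm{lt}_\chi(c^{-1}hc)=\mathrm{lt}_\chi(h)$. ∎

**Lemma 2.3.** *Let $0\le i\le d-2$. Every finitely generated integral subgroup $\Delta\le D(Q^{(i)})^\times$ has an integral conjugate whose commutator subgroup lies in $D(Q^{(i+1)})^\times$.*

*Proof.* Choose a finitely generated $P\le Q^{(i)}$ with $\Delta\le D(P)^\times$, and let $P_1=P\cap Q^{(i+1)}$. Then $P/P_1$ is free abelian, with coordinates $\chi_1,\dots,\chi_r$ say. The homomorphism $\mathrm{lt}_{\chi_r}\circ\dots\circ\mathrm{lt}_{\chi_1}$ sends each nonzero element of $\mathbb ZP$ to one supported on a single coset of $P_1$. Its image therefore lies in the group $D(P_1)^\times P$, whose commutator subgroup lies in $D(P_1)^\times$. Now apply Lemma 2.2 $r$ times. ∎

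**Proof of Theorem C.** After conjugating $\alpha$ by $y$, we may assume that $\alpha(Q)$ is integral. It is enough to conjugate $\alpha(Q)$ into $\pm Q$. Indeed, the resulting automorphism of $D$ then maps $\Lambda$ onto $\mathbb ZP$ for some $P\le Q$. This forces $D(P)=D$, so $P=Q$ by (F3).

If $d=2$, then $D=K$ and we are done. Suppose $d\ge3$.

*Step 1: straightening one element.* We claim that for $0\le i\le d-2$ there is a finitely generated integral subgroup $\Delta_i\le D(Q^{(i)})^\times$ that has derived length $d-1-i$ and is conjugate into $\alpha(Q^{(i)})$. Take $\Delta_0=\alpha(Q)$. Given $\Delta_i$, pass to the conjugate provided by Lemma 2.3, and let $\Delta_{i+1}$ be a finitely generated subgroup of its commutator subgroup of derived length $d-2-i$.

The group $\Delta_{d-2}$ is a nontrivial integral subgroup of $K^\times$, so it lies in $\pm A$. Squaring to remove a sign, we find $c\in D^\times$ and $a\in A\smallsetminus\{1\}$ such that $\beta=c^{-1}\alpha(\cdot)c$ satisfies $\beta(a)\in A$. Note that $c\,\beta(Q)\,x'\subseteq\Lambda$ for some $x'\ne0$.

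*Step 2: the normaliser of $K$.* Fix a bi-order on $Q/A$. Then $D$ embeds in the Mal'cev–Neumann skew field of series $\sum k_qq$ with well-ordered support, where $k_q\in K$ and $q$ runs over a transversal of $A$ [Ne].

Suppose that $h=\sum k_qq$ conjugates some $a'\in A\smallsetminus\{1\}$ to $k\in K$. Comparing coefficients in $ha'=kh$ gives $qa'q^{-1}=k$ whenever $k_q\ne0$. By (F4), $h$ has just one term, and $h\in K$ if $k=a'$. Thus the centraliser of $a'$ in $D$ is $K$, and the normaliser of $K$ in $D^\times$ is $K^\times Q$.

Applying this to $a$ and $\beta(a)$ gives $\beta(K)=K$. Hence $\beta(Q)\le K^\times Q$.

*Step 3: a fixed divisor.* Taking the lowest term of a series is a homomorphism $\omega:D^\times\to K^\times Q$. It is the identity on $K^\times Q$ and maps $\Lambda\smallsetminus\{0\}$ into $\Lambda$. So the group $\Delta=\omega(c)\beta(Q)\omega(c)^{-1}$ lies in $K^\times Q$ and satisfies $\Delta x''\subseteq\Lambda$, where $x''=\omega(cx')$.

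The coset space $K^\times Q/{\pm Q}$ is naturally $K^\times/{\pm A}$, the free abelian group on the primes of $B$. The action of $K^\times Q$ on it is
$$kq\cdot[k']=[k\cdot qk'q^{-1}],$$
which preserves the divisibility order. The $\Delta$-orbit of the coset of $x''$ consists of classes of elements of $B$, so it has a greatest lower bound $[b]$. This class is fixed by $\Delta$, which says that $b^{-1}\Delta b\le\pm Q$. ∎

## 3. The action of $\mathrm{Out}(G)$ on a projective space

### 3.1. Lattices and transvections

Let $W$ be a left $D$-vector space of finite dimension $m\ge2$. Its dual $W^*$ is a right vector space. A semilinear bijection $g$ of $W$ has an associated automorphism $\alpha_g$ of $D$. The group $\mathrm{P\Gamma L}(W)$ consists of such maps modulo the homotheties $r_\lambda:w\mapsto\lambda w$, and it acts faithfully on the lines of $W$.

For $0\neq\xi\in W^*$ and $u\in\ker\xi$, the *transvection* $t_{\xi,u}$ is the map $w\mapsto w+\xi(w)u$. If $u\ne0$, its *centre* is $Du$ and its *axis* is $\ker\xi$. We have
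$$t_{\xi,u}t_{\xi,u'}=t_{\xi,u+u'},\qquad g\,t_{\xi,u}\,g^{-1}=t_{\check g\xi,\,gu},\quad\text{where }\check g\xi=\alpha_g\circ\xi\circ g^{-1}.$$
With the convention $[a,b]=aba^{-1}b^{-1}$, it follows that
$$[t_{\eta,w},t_{\xi,u}]=t_{\xi,\eta(u)w}\qquad\text{whenever }\xi(w)=0.\tag{1}$$

**Definition 3.1.** For a $\Lambda$-submodule $L\subseteq W$, put $L^*=\{\xi\in W^*:\xi(L)\subseteq\Lambda\}$. We call $L$ a *lattice* if $L$ spans $W$, $L^*$ spans $W^*$, and
$$L=\{w\in W:\xi(w)\in\Lambda\text{ for all }\xi\in L^*\}.$$
We write $\mathrm{Stab}(L)\le\mathrm{P\Gamma L}(W)$ for the image of $\{g: gL=L,\ \alpha_g(\Lambda)=\Lambda\}$.

Lattices need not be finitely generated. By the Ore conditions, for each $w\in W$ and $\xi\in W^*$ there are nonzero $s,s'\in\Lambda$ with $sw\in L$ and $\xi s'\in L^*$. If $\xi\in L^*$ and $u\in L\cap\ker\xi$, then $t_{\xi,u}$ preserves $L$.

**Lemma 3.2.** *Let $L$ be a lattice and let $t$ be a transvection, possibly trivial. If $\lambda$ normalises $\Lambda$ and $r_\lambda tL=L$, then $\lambda\in\pm Q$. In particular, a transvection whose class lies in $\mathrm{Stab}(L)$ preserves $L$.*

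*Proof.* Choose $0\ne w\in L$ fixed by $t$, and $\xi\in L^*$ with $\xi(w)\ne0$. For all $k\in\mathbb Z$ we have $\lambda^kw=(r_\lambda t)^kw\in L$, so $\lambda^k\xi(w)\in\Lambda$. Apply Lemma 2.1(3). ∎

Inversion in $Q$ extends to an anti-automorphism $\lambda\mapsto\bar\lambda$ of $D$. Let $\check W$ be $W^*$ with the left action $\lambda\cdot\xi=\xi\bar\lambda$. The linear functionals on $\check W$ are the maps $\xi\mapsto\overline{\xi(w)}$ with $w\in W$, so $L^*$ is a lattice in $\check W$. The assignment $g\mapsto\check g$ induces the *contragredient* isomorphism $\mathrm{P\Gamma L}(W)\to\mathrm{P\Gamma L}(\check W)$, which takes $\mathrm{Stab}(L)$ onto $\mathrm{Stab}(L^*)$.

### 3.2. The relation module

Let $I$ be the augmentation ideal of $\Lambda$. By (F1) there are exact sequences
$$0\to M\to\Lambda^n\to I\to0,\qquad 0\to I\to\Lambda\to\mathbb Z\to0.\tag{2}$$
Put $V=D\otimes_\Lambda M$. This is a hyperplane in $D^n$, and $M=V\cap\Lambda^n$ is a lattice in it, with $M^*=\mathrm{Hom}_\Lambda(M,\Lambda)$. A subscript $\varepsilon$ denotes the twist of a module by a character $\varepsilon:Q\to\{\pm1\}$.

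**Lemma 3.3.**

1. *If $Q_1\le Q$ has finite index, then $H^0(Q_1;M)=H^1(Q_1;M)=0$.*
2. *$H^2(Q;M_\varepsilon)$ is $\mathbb Z$ if $\varepsilon=1$, and is zero otherwise. The class $e\in H^2(Q;M)$ of the extension $G$ is nonzero.*
3. *$M^*$ is generated by $n$ elements. If $n\ge4$, then $H^2(Q;M^*_\varepsilon)=0$ for every $\varepsilon$.*

*Proof.* Let $r=\min(n,4)$. The abelian normal subgroup $Q_1\cap A$ of $Q_1$ contains a copy of $\mathbb Z^r$. As $\Lambda$ is free over $\mathbb Z[\mathbb Z^r]$, Poincaré duality gives $H^i(\mathbb Z^r;\Lambda)=0$ for $i<r$. Two applications of the Hochschild–Serre spectral sequence give $H^i(Q_1;\Lambda)=0$ for $i<r$.

Since $\Lambda_\varepsilon\cong\Lambda$, the long exact sequences of (2) now give part (1), and also $H^2(Q;M_\varepsilon)\cong H^0(Q;\mathbb Z_\varepsilon)$. If $G\to Q$ were split, comparing abelianisations would give $M=[G,M]$, contrary to residual nilpotence. This proves part (2).

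The same vanishing gives $\mathrm{Hom}_\Lambda(I,\Lambda)=\Lambda$ and $\mathrm{Ext}^1_\Lambda(I,\Lambda)=0$. So there is an exact sequence $0\to\Lambda\to\Lambda^n\to M^*\to0$, and part (3) follows. ∎

An automorphism of $G$ induces an automorphism $\theta$ of $Q$ and a $\theta$-semilinear bijection of $M$, which extends to $V$. Inner automorphisms act by homotheties. We thus obtain a projective form of Bachmuth's representation [Ba]. The first assertion below is due to Shmel'kin; see [Dy].

**Proposition 3.4.** *An automorphism of $G$ that is trivial on $M$ is conjugation by an element of $M$. If $g$ is a semilinear bijection of $V$ with $gM=M$ and $\alpha_g(\Lambda)=\Lambda$, then exactly one of $\pm g$ is induced by an automorphism of $G$. The natural map $\mathrm{Out}(G)\to\mathrm{Stab}(M)$ is an isomorphism.*

*Proof.* An automorphism that is trivial on $M$ is trivial on $Q$, because $Q$ acts faithfully on $M$. It is therefore given by a cocycle $Q\to M$, and the first assertion follows from $H^1(Q;M)=0$.

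Given $g$, use (F2) to write $\alpha_g(q)=\varepsilon(q)\theta(q)$, with $\varepsilon$ a character and $\theta\in\mathrm{Aut}(Q)$. Then $(\theta,g)$ is an isomorphism of pairs $(Q,M_\varepsilon)\to(Q,M)$, so $\varepsilon=1$ by Lemma 3.3(2). The pairs $(\theta,g)$ and $(\theta,-g)$ act on $H^2(Q;M)\cong\mathbb Z$ by opposite signs. Exactly one of them fixes $e$, and this is the condition for it to come from an automorphism of $G$.

This also proves surjectivity. If an automorphism acts on $V$ as $r_\lambda$, then $\lambda\in\pm Q$ by Lemma 3.2. After composition with an inner automorphism it acts as $\pm1$. The sign is positive by the second assertion, so the automorphism is inner by the first. ∎

From now on we identify $\mathrm{Out}(G)$ with $\mathrm{Stab}(M)$.

## 4. Recognising transvections

In this section and the next we assume $n\ge4$, so that $m=\dim V\ge3$. We also assume $\dim W=m$.

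Suppose that a linear map $s$ has a nonzero fixed vector and has the same class as a transvection $t$. Then $s=t$. Indeed, $r_\lambda tw=w$ gives $0=(t-1)^2w=(\lambda^{-1}-1)^2w$. We may therefore identify transvections with their classes. A product of two transvections has a nonzero fixed vector, so its class is that of a transvection only if it is one.

A *flag* is a pair $(\ell,H)$, where $\ell$ is a line in a hyperplane $H$. The flags are the edges of a connected bipartite graph, the *incidence graph*. Following [OM], call $\Gamma\le\mathrm{P\Gamma L}(W)$ *full* if every flag occurs as the centre and axis of a nontrivial transvection in $\Gamma$. For instance, $\mathrm{Stab}(L)$ is full for every lattice $L$. The centraliser of a full group fixes every flag, so it is trivial.

**Lemma 4.1.** *Finite-index subgroups and nontrivial normal subgroups of a full group $\Gamma$ are full.*

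*Proof.* The first case holds because nontrivial transvections have infinite order. So let $1\ne\gamma\in N\lhd\Gamma$. Choose a line $\ell$ moved by $\gamma$ and a transvection $t\in\Gamma$ with centre $\ell$. Then $s=(\gamma t\gamma^{-1})t^{-1}$ is a nontrivial linear map whose class lies in $N$. The image of $s-1$ lies in $\ell+\gamma\ell$, and hence in some hyperplane $\ker\xi$.

If $s$ is the identity on $\ker\xi$, then it is a transvection. Otherwise choose $u\in\ker\xi$ with $su\ne u$ and $t_{\xi,u}\in\Gamma$, and note that $[s,t_{\xi,u}]=t_{\xi,su-u}$. In both cases $N$ contains a nontrivial transvection.

By (1), commutators with transvections of $\Gamma$ let us replace its centre by any other line in its axis, or its axis by any other hyperplane through its centre. As the incidence graph is connected, $N$ is full. ∎

### 4.1. Heisenberg subgroups

Let $C$ be the group of linear maps $g$ of $V$ with $gM=M$ and $(g-1)M\subseteq3M$. If $r_\lambda\in C$, then $\lambda\in\pm Q$ by Lemma 3.2. Since $M\not\subseteq3\Lambda^n$ and $\Lambda/3\Lambda$ is a domain, we also have $\lambda\equiv1\pmod 3$, so $\lambda=1$.

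Thus $C$ embeds in $\mathrm{Out}(G)$, and its image is normal. By Lemma 3.2, it contains the cube of every transvection in $\mathrm{Out}(G)$.

**Lemma 4.2.** *If $a,b\in C$ and $t=[a,b]$ commutes with $a$ and $b$, then $t$ is unipotent.*

*Proof.* We first note that each finite subset of $Q$ injects into a torsion-free virtually abelian quotient $P$. This is clear if $d=2$. If $d\ge3$, use the quotients $F/[R,R]$, where $R$ is a finite-index normal subgroup of $F$ containing $F^{(d-2)}$. They separate the elements of $Q$, by (F1) and the residual finiteness of $F/F^{(d-2)}$.

Fix such a quotient $P$, and a free abelian normal subgroup $P_0$ of finite index. Let $k$ be the field of fractions of $\mathbb ZP_0$. By Lemma 3.3(3), $Y=M^*\otimes_\Lambda\mathbb ZP$ is a finitely generated right $\mathbb ZP_0$-module. Moreover,
$$Y_k=Y\otimes_{\mathbb ZP_0}k=M^*\otimes_\Lambda D(P)$$
has finite dimension over $k$, and dimension at most $n$ over $D(P)$. Linear endomorphisms of $M$ act on $Y$ and $Y_k$ by precomposition.

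Let $\zeta\in\bar k$ be an eigenvalue of $t$ on $Y_k$. Its generalised eigenspace is preserved by $a$ and $b$, so $t$ has determinant $1$ there. Hence $\zeta$ is a root of unity.

The endomorphism $(t-1)/3$ acts on $Y$, so $(\zeta-1)/3$ satisfies a monic polynomial over $\mathbb ZP_0$. The elements of $P_0$ are linearly independent over $\overline{\mathbb Q}$ in $\bar k$. Taking the coefficient of $1\in P_0$ therefore shows that $(\zeta-1)/3$ is an algebraic integer. All its conjugates have modulus less than $1$, so $\zeta=1$.

It follows that $(t-1)^n$ vanishes on $Y_k$. So for $\xi\in M^*$ and $u\in M$, the element $\xi((t-1)^nu)$ of $\Lambda$ maps to zero in every $\mathbb ZP$. It is therefore zero, and $(t-1)^n=0$. ∎

**Lemma 4.3.** *Let $f:\Gamma_1\to\Gamma_2$ be an isomorphism between full subgroups of $\mathrm{Out}(G)$. Every flag is the flag of a nontrivial transvection $t\in\Gamma_1$ such that $f(t)$ is a transvection.*

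*Proof.* The subgroup $N=f^{-1}(\Gamma_2\cap C)$ is nontrivial and normal in $\Gamma_1$, so it is full. Regard $f$ as an embedding $N\to C\le\mathrm{GL}(V)$.

Choose a basis $e_1,\dots,e_m$ so that the given flag is $(De_1,\ker e_m^*)$. For $i\ne j$, let $T_{ij}$ be the nontrivial abelian group of transvections $t_{e_j^*,\lambda e_i}$ in $N$. Let $U_{ij}\le T_{ij}$ be the subgroup of elements with unipotent image under $f$. If $i,j,k$ are distinct, (1) shows that the commutator of nontrivial elements of $T_{ik}$ and $T_{kj}$ is a nontrivial element of $T_{ij}$ that commutes with both. By Lemma 4.2 it lies in $U_{ij}$. In particular, every $U_{ij}$ is nontrivial.

Let $U$ be generated by the $U_{ij}$ with $i<j$, and list these groups in order of decreasing $j-i$. Each normalises the subgroup generated by its predecessors. Commuting unipotent maps have a common nonzero fixed vector, so induction along the list shows that $f(U)$ fixes a nonzero vector in every nonzero invariant subquotient of $V$. Hence $f(U)$ is unitriangular in some basis.

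An iterated commutator of nontrivial elements of $U_{12},U_{23},\dots,U_{m-1,m}$ is a nontrivial $t\in T_{1m}$. Its image lies in the $(m-1)$st term of the lower central series of the unitriangular group, and this term consists of transvections. ∎

### 4.2. The action on the incidence graph

**Proposition 4.4.** *Let $f:\Gamma_1\to\Gamma_2$ be an isomorphism between full subgroups of $\mathrm{Out}(G)$. Either $f$ is conjugation by a semilinear bijection $V\to V$, or its composite with the contragredient is conjugation by a semilinear bijection $V\to\check V$.*

*Proof.* Write $(\ell,H)\perp(\ell',H')$ if $\ell\subseteq H'$ and $\ell'\subseteq H$. A direct calculation shows that two nontrivial transvections commute exactly when their flags are related in this way. A flag $p=(\ell,H)$ is determined by the set $p^\perp$, since the lines occurring in $p^\perp$ span $H$ and the hyperplanes occurring in it meet in $\ell$.

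Call a nontrivial transvection $t\in\Gamma_1$ *good* if $f(t)$ is a transvection. By Lemma 4.3, applied to $f$ and $f^{-1}$, every flag occurs both for a good transvection and for the image of one. Two good transvections have the same flag exactly when they commute with the same good transvections, and likewise for their images. So $f$ induces a permutation $f_*$ of the flags that preserves $\perp$ in both directions.

We claim that every nontrivial transvection $t\in\Gamma_1$ is good. Let $p$ be its flag, and let $f_*p=(\ell,H)$. For each flag in $(\ell,H)^\perp$, the element $f(t)$ commutes with a transvection having that flag. So $f(t)$ fixes every line in $H$ and every hyperplane through $\ell$. As $\dim H\ge2$, it has a representative that is the identity on $H$. This representative is linear, of the form $w\mapsto w+\xi(w)u$ with $\ker\xi=H$. The vector $u$ lies in every hyperplane through $\ell$ other than $H$, so $u\in\ell$. This proves the claim, and the same holds for $f^{-1}$.

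A product of two nontrivial transvections is a transvection exactly when they share a centre or an axis. Thus $f_*$ preserves adjacency of edges in the incidence graph. The maximal sets of pairwise adjacent edges are the stars of vertices, so $f_*$ comes from an automorphism of the graph. By construction, $f_*(\gamma p)=f(\gamma)f_*(p)$ for $\gamma\in\Gamma_1$.

This automorphism either preserves or exchanges the two types of vertex. A line lies in the span of two others exactly when it lies in every hyperplane containing them. So we obtain a collineation $\mathbb P(V)\to\mathbb P(V)$ or $\mathbb P(V)\to\mathbb P(\check V)$. By the fundamental theorem of projective geometry it is induced by a semilinear bijection, and equivariance completes the proof. ∎

## 5. Recovering the lattice from a normal subgroup

Say that $\Gamma\le\mathrm{P\Gamma L}(W)$ is *attached* to a lattice $L$ if it has finite index in a nontrivial normal subgroup $N$ of $\mathrm{Stab}(L)$. Both $N$ and $\Gamma$ are then full, by Lemma 4.1. We shall show that $\Gamma$ determines $L$ up to scale. In the next two lemmas, $\Gamma$, $N$ and $L$ are as in this definition.

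**Lemma 5.1.** *For each nonzero $\xi\in L^*$ there are a nonzero $w\in\ker\xi$ and a nonzero two-sided ideal $J$ of $\Lambda$ such that $t_{\xi,jw}\in\Gamma$ for all $j\in J$.*

*Proof.* Choose a nontrivial $t_{\eta_0,w_0}\in N$ whose centre lies in $\ker\xi$ and whose axis is not $\ker\xi$. Choose $u_0\in L\cap\ker\xi$ with $\eta_0(u_0)\ne0$, and put $u=\eta_0(u_0)w_0$. By (1),
$$t_{\xi,\lambda u}=[t_{\eta_0,w_0},t_{\xi,\lambda u_0}]\in N\qquad\text{for all }\lambda\in\Lambda.$$
Now choose $w\in L\cap\ker\xi$ independent of $u$, and $\eta\in L^*$ such that $\eta(w)=0$ and $y=\eta(u)$ is a nonzero element of $\Lambda$. Then
$$t_{\xi,\lambda y\mu w}=[t_{\eta,\mu w},t_{\xi,\lambda u}]\in N\qquad\text{for all }\lambda,\mu\in\Lambda.$$
So we may take $J=k\Lambda y\Lambda$ for a suitable integer $k>0$. ∎

For a prime $\pi$ and a vector $w\ne0$, define
$$\nu_{L,\pi}(w)=\min\{v_\pi(\xi(w)):\xi\in L^*\}.$$
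Some nonzero multiple of $w$ lies in $L$, so this is an integer, and for fixed $w$ it vanishes for all but finitely many $\pi$. We have $\nu_{L,\pi}(\lambda w)=v_\pi(\lambda)+\nu_{L,\pi}(w)$.

The next lemma uses the fact that $\Lambda/\pi\Lambda$ is infinite. It is here that our groups differ from $\mathrm{GL}_n(\mathbb Z)$.

**Lemma 5.2.** *Fix $\pi$ and $0\ne\xi\in W^*$, and let $U=\{u\in\ker\xi:t_{\xi,u}\in\Gamma\}$. For each line $\ell\subseteq\ker\xi$, the function $\nu_{L,\pi}$ has a minimum on $(U\cap\ell)\smallsetminus\{0\}$, and this minimum does not depend on $\ell$.*

*Proof.* Write $\nu=\nu_{L,\pi}$, with $\nu(0)=\infty$. Define $U_N$ like $U$, using $N$ in place of $\Gamma$. Then $U$ has finite index in $U_N$, and $U_N\neq0$. Fix $u_0\in L\smallsetminus\ker\xi$. Lemma 3.2 gives $\xi(u_0)U_N\subseteq L$, so $\nu$ has a minimum $\kappa$ on $U_N$.

Let $\mathcal O$ be the valuation ring of $v_\pi$. Each of its nonzero one-sided ideals is generated by a power of $\pi$. The $\mathcal O$-module $\mathcal L=\{w:\nu(w)\ge0\}$ contains $L$, and a basis of $W^*$ chosen in $L^*$ embeds it in $\mathcal O^m$. It is therefore free of rank $m$. Each subspace of $W$ reduces to a subspace of $\mathcal L/\pi\mathcal L$ of the same dimension.

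Suppose that $u\in U_N$ has $\nu(u)=\kappa$, and that $\ell\subseteq\ker\xi$ is a line whose reduction differs from that of $Du$. We claim that $\nu$ takes the value $\kappa$ on $U\cap\ell$.

Choose $w\in L\cap\ell$ with $\nu(w)=0$. This is possible because any $w\in L$ with $\nu(w)>0$ has $\pi^{-1}w\in L$. The vectors $\pi^{-\kappa}u$ and $w$ belong to a basis of $\mathcal L$. So there is $\eta_0\in W^*$ with
$$\eta_0(\mathcal L)\subseteq\mathcal O,\qquad\eta_0(u)=\pi^\kappa,\qquad\eta_0(w)=0.$$
Choose $0\ne s\in\Lambda$ with $\eta_0s\in L^*$. If $\pi$ divides $s$, then $\eta_0s$ maps $L$ into $\pi\Lambda$, and we can cancel $\pi$. So we may assume that $v_\pi(s)=0$.

Applying (1) to $t_{\eta_0s,\lambda w}$ and $t_{\xi,u}$ shows that $\pi^\kappa s\lambda w\in U_N$ for all $\lambda\in\Lambda$. The $\lambda$ for which this vector lies in $U$ form an additive subgroup of finite index in $\Lambda$. Since $\pi\Lambda$ has infinite index, one such $\lambda$ has $v_\pi(\lambda)=0$. This proves the claim.

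Finally, let $\ell\subseteq\ker\xi$ be arbitrary. As $\dim\ker\xi\ge2$, some line $\ell'\subseteq\ker\xi$ has reduction different from those of both $Du$ and $\ell$. Apply the claim to pass from $Du$ to $\ell'$, and again to pass from $\ell'$ to $\ell$. ∎

**Proposition 5.3.** *Let $\Gamma$ and $\Gamma'$ be attached to lattices $L\subseteq W$ and $L'\subseteq W'$. Suppose that a semilinear bijection $g:W\to W'$ conjugates $\Gamma$ to $\Gamma'$. Then, after composing $g$ with a homothety, we have $\alpha_g(\Lambda)=\Lambda$ and $gL=L'$.*

*Proof.* Write $\alpha=\alpha_g$. Take $\xi,w,J$ as in Lemma 5.1, and take $0\ne j\in J$. For $\lambda\in\Lambda$, the transvection
$$g\,t_{\xi,j\lambda w}\,g^{-1}=t_{\check g\xi,\ \alpha(j)\alpha(\lambda)gw}$$
preserves $L'$, by Lemma 3.2. Choose $u'\in L'$ with $\check g\xi(u')\ne0$, and $\eta'\in L'^*$ with $\eta'(gw)\ne0$. Then
$$\check g\xi(u')\,\alpha(j)\cdot\alpha(\Lambda)\cdot\eta'(gw)\subseteq\Lambda .$$
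By Theorem C, composing $g$ with a homothety arranges that $\alpha(\Lambda)=\Lambda$. Now $gL$ is a lattice, and $\Gamma'$ is attached to both $gL$ and $L'$. It remains to show that two lattices $L,L'$ in the same space, with a common attached group $\Gamma$, differ by a scalar in the field of fractions of $\Lambda_0$.

For each $\pi$, consider the function $\nu_{L,\pi}-\nu_{L',\pi}$ on nonzero vectors. It is constant on each line, so by Lemma 5.2 it is constant on each hyperplane. Any two vectors lie in a hyperplane, so it is constant everywhere. The constant is zero for all but finitely many $\pi$. After rescaling $L'$, which does not change $\mathrm{Stab}(L')$, we may assume that $\nu_{L,\pi}=\nu_{L',\pi}$ for every $\pi$.

Let $u'\in L'$ and $\xi\in L^*$, and suppose that $x=\xi(u')$ is nonzero. For every $\pi$,
$$v_\pi(x)\ge\nu_{L,\pi}(u')=\nu_{L',\pi}(u')\ge0 .$$
Take $w$ and $J$ from Lemma 5.1 for this $\xi$. The transvections $t_{\xi,jw}$ preserve $L'$, so $xJw\subseteq L'$. Choose $\eta'\in L'^*$ such that $z=\eta'(w)$ is a nonzero element of $\Lambda$. Then $x\cdot Jz\Lambda\subseteq\Lambda$, and Lemma 2.1(1) gives $x\in\Lambda$. Thus $L'\subseteq L$, and equality follows by symmetry. ∎

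**End of the proof of Theorems A and B.** The groups $\Gamma_1$ and $\Gamma_2$ are attached to $M$. In particular they are full, so Proposition 4.4 applies to any isomorphism $f$ between them.

Suppose its second alternative holds. The contragredient image of $\Gamma_2$ is attached to $M^*$. Proposition 5.3 then gives a semilinear bijection $M^*\to M$ whose ring automorphism preserves $\Lambda$. As in Proposition 3.4, this is an isomorphism of pairs $(Q,M^*_\varepsilon)\to(Q,M)$ for some $\varepsilon$. But $H^2(Q;M^*_\varepsilon)=0$ and $H^2(Q;M)\cong\mathbb Z$ by Lemma 3.3, a contradiction.

So $f$ is conjugation by an element of $\mathrm{P\Gamma L}(V)$. By Proposition 5.3 this element lies in $\mathrm{Stab}(M)=\mathrm{Out}(G)$. It is unique because full groups have trivial centraliser. This proves Theorem B, and Theorem A is the case $N_1=N_2=\mathrm{Out}(G)$. ∎

## 6. Commensurations of $\mathrm{Aut}(G)$

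We return to $n\ge3$, and identify $G$ with $\mathrm{Inn}(G)$. Here the module $M$ is visible inside the group, so no projective geometry is needed.

Let $\Gamma$ satisfy the hypothesis of Theorem D. Then $M_\Gamma=\Gamma\cap M$ has finite index in $M$, and the image $Q_\Gamma$ of $\Gamma\cap G$ has finite index in $Q$. By Proposition 3.4, every transvection $t_{\xi,u}$ with $\xi\in M^*$ and $u\in M$ has a positive power that is induced by an element of $\Gamma$. In particular, every nonzero $\Gamma$-invariant subgroup of $M$ spans $V$.

**Lemma 6.1.** *$M_\Gamma$ is the largest abelian normal subgroup of $\Gamma$.*

*Proof.* Let $Y\lhd\Gamma$ be abelian, and suppose that $y\in Y$ acts nontrivially on $M$. It then acts nontrivially on $M_\Gamma$, so $Y_0=Y\cap M_\Gamma$ is nonzero. Thus $Y_0$ spans $V$, and $y$ fixes it pointwise.

Let $\theta\in\mathrm{Aut}(Q)$ be induced by $y$. For $q\in Q_\Gamma$ and $u\in Y_0$ we have $qu=y(qu)=\theta(q)u$. So $\theta$ is trivial on $Q_\Gamma$, and hence on $Q$ by uniqueness of roots. Then $y$ acts linearly on $V$ and fixes a spanning set, a contradiction.

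Therefore $Y$ acts trivially on $M$, and $Y\le M$ by Proposition 3.4. ∎

Let $\Lambda_\Gamma$ be the ring of additive endomorphisms of $M_\Gamma$ that commute with every $\gamma\in\Gamma$ satisfying $(\gamma-1)^2M_\Gamma=0$. By Lemma 6.1, it depends only on the abstract group $\Gamma$.

**Lemma 6.2.** *$\Lambda_\Gamma=\{\lambda\in\Lambda:\lambda M_\Gamma\subseteq M_\Gamma\}$.*

*Proof.* Suppose that $(\gamma-1)^2M_\Gamma=0$, and let $\gamma$ induce $\theta$ on $Q$. On $M$ we have $\gamma^k=1+k(\gamma-1)$. Fix $q\in Q$ and $0\ne u\in M$. The nonzero vectors $\gamma^ku$ and $\gamma^k(qu)=\theta^k(q)\gamma^ku$ of $\Lambda^n$ are supported in a finite set independent of $k$. So the $\theta$-orbit of $q$ is finite.

As $Q$ is finitely generated, $\theta^k=1$ for some $k>0$. Hence $\gamma-1=(\gamma^k-1)/k$ is $\Lambda$-linear. This proves the inclusion $\supseteq$.

Conversely, let $\psi\in\Lambda_\Gamma$, and extend it to $\mathbb QM$. If $0\neq u\in M$ and $\xi\in M^*$ satisfy $\xi(u)=0$, then $\psi$ commutes with $w\mapsto\xi(w)u$. Evaluating at $w=u$ gives $\xi(\psi u)=0$. Therefore $\psi u\in Du$ for all $u\in M$. Since $\psi$ is additive and $\dim V\ge2$, it is multiplication by a single $\lambda\in D$.

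Let $r=[M:M_\Gamma]$. The elements $r\xi(u)$, with $\xi\in M^*$ and $u\in M$, additively generate a nonzero two-sided ideal $J$. We have $\lambda^kJ\subseteq\Lambda$ for all $k\ge1$, so $\lambda\in\Lambda$ by Lemma 2.1(2). ∎

**End of the proof of Theorem D.** Let $f:\Gamma_1\to\Gamma_2$ be an isomorphism, and write $M_i,Q_i,\Lambda_i$ for the objects associated with $\Gamma_i$. By Lemma 6.1, $f(M_1)=M_2$, and there is a ring isomorphism $\alpha:\Lambda_1\to\Lambda_2$ with $f(\lambda u)=\alpha(\lambda)f(u)$.

By Lemma 6.2, $\Lambda_i$ is a subring of $\Lambda$ containing $Q_i$ and $r\Lambda$ for some $r>0$. So $\alpha$ extends to automorphisms of $\mathbb Q\Lambda$ and $D$, and $f|_{M_1}$ extends to an $\alpha$-semilinear bijection $g$ of $V$. For $q\in Q$ we have $\alpha(q)\in\mathbb Q^\times Q$ by (F2), and some positive power of $\alpha(q)$ is a unit of $\Lambda_2$. Hence $\alpha(q)\in\pm Q$. The same applies to $\alpha^{-1}$, so $\alpha(\Lambda)=\Lambda$.

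Now $gM$ is a $\Lambda$-submodule of $\mathbb QM$ that contains $M_2$ with finite index. Its image in $(\mathbb Q\Lambda/\Lambda)^n$ is finite and $Q$-invariant. Considering supports shows that this image is zero. Thus $gM\subseteq M$, and $gM=M$ by symmetry.

By Proposition 3.4, we may compose $f$ with a conjugation so that $f|_{M_1}=\pm\mathrm{id}$. Then $f(\gamma)$ and $\gamma$ act in the same way on $M$ for all $\gamma\in\Gamma_1$. So $f(\gamma)=\delta(\gamma)\gamma$ for a cocycle $\delta:\Gamma_1\to M$.

Suppose the sign is negative. Let $e_1\in H^2(Q_1;M_1)$ be the class of $\Gamma_1\cap G$, and let $j:M_1\to M$ be the inclusion. The inclusion of $\Gamma_1\cap G$ and the map $f$ are both morphisms of extensions over $Q_1$, so
$$j_*e_1=\mathrm{res}(e)=-j_*e_1 .$$
Transfer gives $2[Q:Q_1]e=0$, contrary to Lemma 3.3(2).

So $\delta$ vanishes on $M_1$ and descends to $\Gamma_1/M_1$. This group contains $Q_1$ as a normal subgroup, so Lemma 3.3(1) and the inflation–restriction sequence give $H^1(\Gamma_1/M_1;M)=0$. Hence $f$ is conjugation by an element of $M$.

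Finally, an automorphism that centralises $\Gamma_1$ fixes a finite-index subgroup of $G$ pointwise, so it is trivial by uniqueness of roots. This proves that the conjugating element is unique. ∎
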